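\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Vertex Poisson algebras associated with Courant algebroids and their quantizations}
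\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be any commutative $\C$-algebra, let $B$ be a Courant $A$-algebroid, and let $P(B)$ be the $\N$-graded vertex Poisson algebra that Yamskulna associated with $B$. We show that $P(B)$ is the classical limit of an $\N$-graded vertex algebra over $\C[[\hbar]]$ whenever $B$ is a finitely generated projective module with $\ch_2(B)=0$. The algebra $A$ may be singular, the anchor is arbitrary, and the pairing may be degenerate. If in addition $B$ is free or $A$ is smooth, we show that the graded quantizations of $P(B)$ are classified by the formal deformations of the Courant algebroid. Neither projectivity nor the condition on $\ch_2$ can be omitted from the existence theorem.
\end{abstract}

\section{Introduction}

Vertex Poisson algebras arise as classical limits of vertex algebras (see \cite{BD,FB}), and the quantization problem asks which of them arise in this way, and in how many ways (see \cite{L}). Tamarkin conjectured a chiral version of Kontsevich's formality theorem, which would match classical deformations with quantum ones (see \cite{T}). Butson and Nair recently gave an order-by-order obstruction theory for the problem, and they computed the obstruction groups for arc spaces of affine symplectic varieties (see \cite{BN}).

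Courant algebroids supply a large class of vertex Poisson algebras. For every Courant $A$-algebroid $B$, Yamskulna constructed an $\N$-graded vertex Poisson algebra $P(B)$ with $P(B)_{(0)}=A$ and $P(B)_{(1)}=B$, and gave a spanning set for it (see \cite{Y}). Ekstrand later formulated the relation between the two notions as a correspondence (see \cite{E}). The general quantization results known to us assume that $A$ is smooth. Chiral differential operators quantize exact Courant algebroids, and they are obstructed by $\ch_2$ of the tangent bundle (see \cite{GMS,BD}). Bressler and Chebotarov treated transitive algebroids (see \cite{Br,Ch}). Where chiral differential operators exist, Bressler's addition of a vertex algebroid to a Courant algebroid also gives a way to deform the part of degree at most one. To every Courant algebroid with nondegenerate pairing on a manifold, Heluani attached a supersymmetric vertex algebra, which has extra odd generators (see \cite{H}). Morand discussed the quantization of Courant algebroids from the viewpoint of graph complexes (see \cite{M}).

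In this paper we quantize $P(B)$ itself, with no assumption on $A$, on the anchor, or on the pairing. Our results are the following.
\begin{enumerate}
\item If $B$ is a projective $A$-module, then every deformation of $B$ to a vertex algebroid extends to a unique graded quantization of $P(B)$ (Theorem \ref{pbw}).
\item If $B$ is finitely generated and projective and $\ch_2(B)=0$ in de Rham cohomology, then $P(B)$ has a graded quantization, given by explicit formulas (Theorem \ref{exist}).
\item If in addition $B$ is free or $A$ is smooth, then the graded quantizations of $P(B)$ correspond bijectively, up to equivalence, to the formal deformations of the Courant algebroid $(A,B)$ (Theorem \ref{class}).
\item There is a non-projective $B$ over a three-dimensional local algebra for which $P(B)$ has no graded quantization (Proposition \ref{nonproj}).
\end{enumerate}
The first result is a Poincar\'e--Birkhoff--Witt theorem. The theorem of this kind in \cite[\S9]{GMS} uses bases of both $A\partial A$ and $B/A\partial A$, which need not exist when the rank of the anchor varies. The third result is a correspondence of the kind predicted by Tamarkin, for this class of algebras and in the graded setting. We do not prove a formality theorem.

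The main idea is to use the adjoint action of $B$ on itself in place of the action of $B$ on the tangent bundle. This is why singularities of $A$ cause no difficulty. We pull back, along the adjoint action, a Courant extension of the Atiyah algebra of $B$. Such extensions are due to \v{S}evera and Bressler in the smooth case (see \cite{S,Br}). The adjoint action is not $A$-linear, and its failure to be so produces exactly the quantum terms in the axioms of a vertex algebroid. The formulas were suggested by removing the free fermions from Heluani's algebra, as one does for the Kac--Todorov algebra (see \cite{KT}).

Section 2 fixes the definitions and recalls the results that we quote. Section 3 passes from vertex algebroids to quantizations. Section 4 constructs a vertex algebroid from a Courant algebroid. Section 5 proves the existence and classification theorems, and Section 6 contains examples.

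Commutative algebras are associative and unital. We write $\N$ for the nonnegative integers and set $k_n=\C[\hbar]/(\hbar^{n+1})$. A $\C[[\hbar]]$-module is \emph{topologically free} if it is isomorphic to $X[[\hbar]]$ for a vector space $X$.

\section{Courant algebroids, vertex algebroids, and quantizations}

We begin with a definition that covers Courant algebroids and vertex algebroids at once. Let $k$ be a commutative $\C$-algebra and let $t\in k$.

\begin{de}
A \emph{$t$-algebroid} over $k$ consists of a commutative $k$-algebra $A$, a $k$-module $B$, a $k$-linear map $\partial:A\to B$, and $k$-bilinear maps
\[
*:A\times B\to B,\qquad [\ ,\ ]:B\times B\to B,\qquad \la\ ,\ \ra:B\times B\to A,
\]
the last one symmetric. Writing $u(a)=\la u,\partial a\ra$, we require for $a,b\in A$ and $u,v,w\in B$ that
\begin{align}
&[u,[v,w]]-[v,[u,w]]-[[u,v],w]=0,\tag{A1}\\
&[u,v]+[v,u]=\partial\la u,v\ra,\tag{A2}\\
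&u(\la v,w\ra)=\la[u,v],w\ra+\la v,[u,w]\ra,\quad [u,\partial a]=\partial(u(a)),\quad \la\partial a,\partial b\ra=0,\tag{A3}\\
&1*u=u,\quad \partial(ab)=a*\partial b+b*\partial a,\tag{A4}\\
&[u,a*v]=a*[u,v]+u(a)*v,\tag{A5}\\
&\la a*u,v\ra=a\la u,v\ra-t\,u(v(a)),\tag{A6}\\
&a*(b*u)-(ab)*u=t\,\big(u(a)*\partial b+u(b)*\partial a\big).\tag{A7}
\end{align}
For arbitrary operations, the \emph{defect} of an axiom is its left side minus its right side.
\end{de}

\begin{rem}\label{basic}
By (A3), (A4) and (A6), the \emph{anchor} $\pi(u):a\mapsto u(a)$ is a derivation, $\pi(a*u)=a\pi(u)$, and $\pi([u,v])=[\pi(u),\pi(v)]$. By (A2) and (A3), $[\partial a,u]=0$. Hence a $0$-algebroid is a \emph{Courant algebroid} in the sense of \cite{Br,Y}. In that case we write $au$ for $a*u$, and we define $i:\Omega^1_{A/k}\to B$ by $i(a\,db)=a\partial b$. A $1$-algebroid is a \emph{vertex algebroid}. Multiplying the bracket and the pairing of a $t$-algebroid by $t$ gives a vertex algebroid.
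\end{rem}

\begin{prop}[\cite{GMS,LY}]\label{env}
For an $\N$-graded vertex algebra $V$, the pair $(V_{(0)},V_{(1)})$ is a vertex algebroid with
\[
ab=a_{-1}b,\quad a*u=a_{-1}u,\quad \partial a=\D a,\quad [u,v]=u_0v,\quad \la u,v\ra=u_1v.
\]
Every vertex algebroid over $\C$ arises in this way.
\end{prop}

Let $A$ be a commutative $\C$-algebra, $B$ an $A$-module, and $\partial:A\to B$ a derivation. Set
\[
\cC=A\oplus\coprod_{m\in\N}\D^mB,\qquad \D a=\partial a,\qquad \deg A=0,\qquad \deg\D^mB=m+1.
\]
Let $S$ be the symmetric algebra of $\cC$ over $\C$, with product ``$\cdot$'' and derivation $\D$. Let $I$ be the smallest $\D$-stable ideal of $S$ containing
\begin{equation}\label{rel}
1_A-1,\qquad a\cdot b-ab,\qquad a\cdot u-au\qquad(a,b\in A,\ u\in B).
\end{equation}
We put $P(B)=S/I$.

\begin{prop}[{\cite[Sections 4 and 5]{Y}}]\label{yam}
A structure of $1$-truncated conformal algebra on $A\oplus B$ extends to a vertex Lie algebra structure on $\cC$. If $B$ is a Courant $A$-algebroid, then $P(B)$ is an $\N$-graded vertex Poisson algebra with $P(B)_{(0)}=A$, $P(B)_{(1)}=B$, $u_0v=[u,v]$ and $u_1v=\la u,v\ra$.
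\end{prop}

The first assertion concerns only the operations $\partial$, $u_0a$, $u_0v$ and $u_1v$. It applies to every vertex algebroid (see \cite{GMS,LY}).

\begin{de}
Let $B$ be a Courant $A$-algebroid over $\C$.
\begin{enumerate}
\item A \emph{classical} (respectively, \emph{quantum}) \emph{deformation} of $B$ is a $0$-algebroid (respectively, an $\hbar$-algebroid) $(\hat A,\hat B)$ over $\C[[\hbar]]$, with $\hat A$ and $\hat B$ topologically free, whose reduction modulo $\hbar$ is identified with $(A,B)$.
\item A \emph{graded quantization} of $P(B)$ is an $\N$-graded vertex algebra $V$ over $\C[[\hbar]]$ such that each $V_{(m)}$ is topologically free and $V/\hbar V$ is commutative, together with an isomorphism $V/\hbar V\cong P(B)$ of graded vertex Poisson algebras. Here the $n$-th product on $V/\hbar V$, for $n\in\N$, is induced by $\hbar^{-1}u_nv$.
\end{enumerate}
An \emph{equivalence} is an isomorphism, graded in the second case, that induces the identity modulo $\hbar$.
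\end{de}

If $V$ is a graded quantization, we may divide the bracket and the pairing of Proposition \ref{env} by $\hbar$. This gives a quantum deformation $V_{\le1}$ of $B$.

\section{From vertex algebroids to quantizations}

In this section, $B$ is a projective $A$-module of arbitrary rank. We show that a quantum deformation of $B$ extends uniquely to a graded quantization of $P(B)$. We first record the size of $P(B)$.

\begin{prop}\label{sym}
As a graded $A$-algebra, $P(B)$ is isomorphic to $P'=\operatorname{Sym}_A\big(\coprod_{m\in\N}B^{(m)}\big)$, where $B^{(m)}$ is a copy of $B$ in degree $m+1$. If $\{e_s\}$ is an $A$-basis of $B$, then $P(B)=A[\D^me_s]$ is a polynomial algebra over $A$.
\end{prop}

\begin{proof}
Since $B$ is projective, it has a connection $\nabla:B\to\Omega^1_{A/\C}\otimes_AB$. Write $\nabla u=\sum\omega_j\otimes u_j$. The formulas
\[
\D a=(\partial a)^{(0)},\qquad \D(u^{(m)})=u^{(m+1)}+\sum i(\omega_j)^{(0)}u_j^{(m)}
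\]
define a derivation of $P'$. The relations (\ref{rel}) hold in $P'$, so there is a homomorphism of differential algebras $P(B)\to P'$.

Conversely, define $g_m:B\to P(B)$ by $g_0(u)=u$ and
\[
g_{m+1}(u)=\D g_m(u)-\sum i(\omega_j)\,g_m(u_j).
\]
By induction these maps are $A$-linear. They give a homomorphism $P'\to P(B)$ that commutes with $\D$. Both differential algebras are generated by $A\oplus B$, so the two homomorphisms are mutually inverse. For the last statement, take $\nabla e_s=0$.
\end{proof}

Next we determine the relations among the generators of $I$. Set $I_{\le1}=I_{(0)}\oplus I_{(1)}$, and let
\[
F=S\otimes\C[\D]\otimes I_{\le1}.
\]
This is a graded $S$-module on which $\D$ acts by the Leibniz rule. The map $\rho:F\to I$, $f\otimes\D^m\otimes x\mapsto f\cdot\D^mx$, is surjective. Let $Z\subset\Ker\rho$ be the smallest $\D$-stable submodule that contains $(\Ker\rho)_{\le1}$ and all $\rho(x)y-\rho(y)x$ with $x,y\in F$.

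\begin{lem}\label{syz}
We have $Z=\Ker\rho$.
\end{lem}

\begin{proof}
The space $\Ker\rho/Z$ is a functor of the triple $(A,B,\partial)$. If $B\oplus B'$ is free, then this triple is a retract of $(A,B\oplus B',\partial)$. So we may assume that $B$ has an $A$-basis $\{e_s\}$. Let $\{1_A\}\cup\{a_j\}$ be a $\C$-basis of $A$, and set
\[
r_{jsm}=\D^m(a_j\cdot e_s-a_je_s)\in I.
\]
Then $r_{jsm}=-\D^m(a_je_s)+a_j\cdot\D^me_s$ plus a polynomial in the elements of $\D^lB$ with $l<m$. Hence the $r_{jsm}$ may replace the $\D^m(a_je_s)$ as polynomial generators:
\begin{equation}\label{poly}
S=S'[r_{jsm}],\qquad S'=S_{(0)}[\D^me_s].
\end{equation}

Set $J=F/Z$. The induced map $\rho:J\to I$ is bijective in degrees $0$ and $1$. Let $\tilde r_{js0}\in J_{(1)}$ be the preimage of $r_{js0}$, let $\tilde r_{jsm}=\D^m\tilde r_{js0}$, and put
\[
J'=SJ_{(0)}+\sum S\tilde r_{jsm}.
\]
The kernel of $S_{(0)}\to A$ is $I_{(0)}$. The space $I_{(1)}$ lies in the kernel of $S_{(1)}\to B$, and by (\ref{poly}) this kernel is $\sum I_{(0)}\cdot e_s+\sum S_{(0)}\cdot r_{js0}$. Therefore $J_{(1)}\subset J'$. It follows that $J'$ is $\D$-stable. Since $J'$ contains $J_{\le1}$, we get $J'=J$.

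Order the triples $(j,s,m)$ and denote them by single letters $\beta$. In $J$ we have $r_\beta x=\rho(x)\tilde r_\beta$ for every $x$. Thus $J$ is spanned by elements of two kinds:
\begin{itemize}
\item $wx$, where $w$ is a monomial in the $\D^me_s$ and $x\in J_{(0)}$;
\item $f\,r_{\beta_1}\cdots r_{\beta_{q-1}}\tilde r_{\beta_q}$, where $f\in S'$, $q\ge1$ and $\beta_1\le\dots\le\beta_q$.
\end{itemize}
Suppose that $\rho$ kills a sum of such elements, with like terms collected. By (\ref{poly}), every $f$ and every $\rho(x)$ is zero. Hence $\rho$ is injective on $J$.
\end{proof}

Now let $(\hat A,\hat B)$ be a quantum deformation of a Courant algebroid $B$, and let $(A_n,B_n)$ be its reduction modulo $\hbar^{n+1}$. Multiplying the bracket and the pairing by $\hbar$, we regard $(A_n,B_n)$ as a vertex algebroid. By Proposition \ref{yam},
\[
\cC_n=A_n\oplus\coprod_{m\in\N}\D^mB_n
\]
is a vertex Lie algebra over $k_n$, and it is a free $k_n$-module. Let $U$ be its universal enveloping vertex algebra over $k_n$ (see \cite{P} and \cite[\S8]{GMS}). As a $k_n$-module, $U$ is the enveloping algebra of a Lie algebra with underlying module $\cC_n$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is free over $k_n$, and $U/\hbar U=S$ as a commutative vertex algebra.

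Let $\tilde I$ be the ideal of $U$ generated by
\[
1_{A_n}-\mathbf 1,\qquad a_{-1}b-ab,\qquad a_{-1}u-a*u\qquad(a,b\in A_n,\ u\in B_n),
\]
and set $V_n=U/\tilde I$. The image of $\tilde I$ in $S$ is $I$, so $V_n/\hbar V_n=P(B)$.

\begin{prop}\label{flat}
We have $(V_n)_{(0)}=A_n$ and $(V_n)_{(1)}=B_n$. Every $(V_n)_{(m)}$ is free over $k_n$.
\end{prop}

\begin{proof}
The defining relations show that $A_n\oplus B_n\to(V_n)_{\le1}$ is surjective. Apply Proposition \ref{env} to $(A_n,B_n)$, viewed over $\C$. In the resulting vertex algebra, $\hbar\in A_n$ is killed by $\D$, so this vertex algebra is defined over $k_n$. It receives a homomorphism from $V_n$ that is the identity on $A_n\oplus B_n$. This proves the first assertion. As $A_n\oplus B_n$ is free over $k_n$, it also gives
\begin{equation}\label{low}
\tilde I_{\le1}\cap\hbar U=\hbar\tilde I_{\le1}.
\end{equation}

Set $J=\tilde I/\hbar\tilde I$, and let $\rho':J\to I$ be the natural surjection. Its kernel is $\operatorname{Tor}_1^{k_n}(V_n,\C)$. So it is enough to prove that $\rho'$ is injective. By (\ref{low}), it is bijective in degrees $0$ and $1$.

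The space $J$ is a module for the commutative vertex algebra $S$, and it is generated by $\C[\D]J_{\le1}$. In particular, all the operators $y_m$, for $y\in U$ and $m\in\mathbb Z$, commute on $J$. Let $y\in A_n\oplus B_n$, $m\ge0$ and $x\in\tilde I_{\le1}$. Then $y_mx$ lies in $\tilde I_{\le1}\cap\hbar U$, so $y_m$ kills $J_{\le1}$ by (\ref{low}). Since $[\D,y_m]=-my_{m-1}$, it kills $\C[\D]J_{\le1}$, and hence all of $J$. The iterate formula now gives
\begin{equation}\label{kill}
y_mJ=0\qquad\text{for all }y\in U,\ m\ge0.
\end{equation}
Thus $y\cdot x=y_{-1}x$ makes $J$ a module for the commutative algebra $S$, and $\D$ satisfies the Leibniz rule. This module is generated by $\C[\D]J_{\le1}$. For $x,y\in\tilde I$, skew symmetry gives
\[
x_{-1}y-y_{-1}x=\sum_{j\ge1}\frac{(-1)^j}{j!}\D^j(y_{j-1}x),
\]
which lies in $\hbar\tilde I$ by (\ref{kill}). Hence $\rho'(x)y=\rho'(y)x$ in $J$.

The inverse of $\rho'$ on $I_{\le1}$ therefore extends to a surjection $F\to J$ that kills $Z$ and whose composite with $\rho'$ is $\rho$. By Lemma \ref{syz}, $\rho'$ is injective.
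\end{proof}

\begin{thm}\label{pbw}
Let $B$ be a Courant $A$-algebroid that is projective as an $A$-module. Then $V\mapsto V_{\le1}$ induces a bijection from the equivalence classes of graded quantizations of $P(B)$ onto the equivalence classes of quantum deformations of $B$.
\end{thm}

\begin{proof}
Given $(\hat A,\hat B)$, we have $V_n/\hbar^nV_n=V_{n-1}$. Set
\[
V(\hat B)=\coprod_{m\in\N}\varprojlim_n\,(V_n)_{(m)}.
\]
By Proposition \ref{flat}, the homogeneous subspaces are topologically free, $V(\hat B)_{\le1}=(\hat A,\hat B)$, and $V(\hat B)/\hbar V(\hat B)=P(B)$ as differential algebras. The induced vertex Poisson structure agrees with that of $P(B)$ on the generating subspace $A\oplus B$, and hence everywhere. So $V(\hat B)$ is a graded quantization.

The construction is functorial in $(\hat A,\hat B)$. For any graded quantization $V$, the presentation of $V_n$ gives a homomorphism $V(V_{\le1})\to V$. It is the identity modulo $\hbar$, so it is an equivalence.
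\end{proof}

\section{Vertex algebroids associated with Courant algebroids}

In this section we construct a $t$-algebroid from a Courant algebroid. Let $A$ be any commutative $k$-algebra, let $\Omega^\bullet=\Omega^\bullet_{A/k}$, and let $M$ be a finitely generated projective $A$-module. We fix a connection $\nabla$ on $M$ with curvature $R$, a form $H\in\Omega^3$, and a nilpotent element $t\in k$. We set
\[
\kappa=-\tfrac12t,\qquad \Theta=dH-\tfrac12\tr(R^2).
\]

Let $\fa$ be the Atiyah algebra of $M$. Its elements are the pairs $p=(X_p,D_p)$ with $X_p\in\Der_kA$, $D_p\in\End_kM$ and $D_p(am)=X_p(a)m+aD_pm$. We write $\iota_p$ for contraction with $X_p$. We write $L_p$ for the Lie derivative on forms with values in $A$, $M$, $M^*$ or $\End_AM$. Put
\[
c_p=D_p-\nabla_{X_p}\in\End_AM,\qquad \alpha_p=[\nabla,L_p]\in\Omega^1\otimes_A\End_AM,
\]
\[
\mu_p=\tr(c_pR)+\iota_pH\in\Omega^2.
\]
On $\Omega^\bullet\otimes_AM$ we have $L_p=\iota_p\nabla+\nabla\iota_p+c_p$ and $[L_p,\iota_q]=\iota_{[p,q]}$. Taking commutators gives
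\begin{equation}\label{cartan}
\begin{aligned}
\alpha_p&=\nabla c_p-\iota_pR,&\qquad L_pR&=-\nabla\alpha_p,\\
c_{[p,q]}&=L_pc_q-\iota_q\alpha_p,&\qquad \alpha_{[p,q]}&=L_p\alpha_q-L_q\alpha_p.
\end{aligned}
\end{equation}

Let $Q$ be the $A$-module $\fa\oplus\Omega^1$, with the derivation $\delta a=(0,da)$. For $x=(p,\omega)$ and $y=(q,\eta)$, set $\sigma_x=\kappa\mu_p-d\omega$ and define
\begin{align}
[x,y]&=\big([p,q],\ L_p\eta+\kappa\tr(\alpha_pc_q)+\iota_q\sigma_x\big),\label{qbr}\\
\la x,y\ra&=\iota_p\eta+\iota_q\omega+\kappa\tr(c_pc_q).\label{qpair}
\end{align}
For smooth $A$ the next lemma is known (see \cite{S,Br}). We give a proof that is valid for every $A$.

\begin{lem}\label{Q}
The module $Q$ satisfies the Courant axioms (A2)--(A7). The defect of (A1) at $x$, $y$ and $z=(r,\zeta)$ is $(0,\kappa\,\iota_r\iota_q\iota_p\Theta)$.
\end{lem}

\begin{proof}
Axioms (A4)--(A7) and the last two identities of (A3) are immediate. Axiom (A2) follows from
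\[
\tr(\alpha_pc_q)+\iota_q\mu_p+\tr(\alpha_qc_p)+\iota_p\mu_q=d\tr(c_pc_q).
\]
By (\ref{cartan}),
\[
\la[x,y],z\ra=\iota_{[p,q]}\zeta+\iota_rL_p\eta+\kappa\tr\big((L_pc_q)c_r\big)
+\Big\{\iota_r\iota_q\sigma_x+\kappa\tr\big((\iota_r\alpha_p)c_q-(\iota_q\alpha_p)c_r\big)\Big\}.
\]
The expression in braces is skew in $y$ and $z$. Symmetrizing gives $L_p\la y,z\ra$, which proves (A3).

It remains to compute the defect of (A1), whose $\fa$-component is zero. The $\Omega^1$-component of $[x,[y,z]]$ is
\begin{align*}
&L_pL_q\zeta+\kappa\tr\big((L_p\alpha_q)c_r\big)+\iota_rL_p\sigma_y-\kappa\tr(\alpha_p\,\iota_r\alpha_q)\\
&\qquad+\Big\{\kappa\tr(\alpha_qL_pc_r+\alpha_pL_qc_r)+\iota_{[p,r]}\sigma_y+\iota_{[q,r]}\sigma_x\Big\}.
\end{align*}
Here the expression in braces is symmetric in $x$ and $y$. Using (\ref{cartan}), we find that the defect is $(0,\iota_rG)$, where
\begin{align*}
G&=L_p\sigma_y-L_q\sigma_x+\kappa\tr(\alpha_p\alpha_q)-\sigma_{[x,y]}\\
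&=\kappa\big(L_p\mu_q-\mu_{[p,q]}-\iota_qd\mu_p+\tr(\alpha_p\alpha_q)+d\tr(\alpha_pc_q)\big).
\end{align*}
Again by (\ref{cartan}),
\begin{align*}
L_p\mu_q-\mu_{[p,q]}&=\tr\big((\iota_q\alpha_p)R\big)-\tr(c_q\nabla\alpha_p)+\iota_qL_pH,\\
\tr(\alpha_p\alpha_q)+d\tr(\alpha_pc_q)&=\tr(c_q\nabla\alpha_p)-\tr(\alpha_p\,\iota_qR).
\end{align*}
The Bianchi identity gives $d\mu_p=\tr((\nabla c_p)R)+d\iota_pH$. Therefore
\begin{align*}
G&=\kappa\,\iota_q\big(\tr(\alpha_pR)+L_pH-d\mu_p\big)\\
&=\kappa\,\iota_q\big(\iota_pdH-\tr((\iota_pR)R)\big)=\kappa\,\iota_q\iota_p\Theta.\qedhere
\end{align*}
\end{proof}

For $m\in M$ and $\xi\in M^*$, we view $m\otimes\xi$ as an element of $\End_AM\subset\fa$, and we define
\[
m\circ\xi=\big(m\otimes\xi,\ \kappa\,\xi(\nabla m)\big)\in Q.
\]

\begin{lem}\label{rank}
For $a\in A$ and $x=(p,\omega)\in Q$, we have
\begin{align}
&m\circ(a\xi)=a(m\circ\xi),\qquad (am)\circ\xi=a(m\circ\xi)+\kappa\,\xi(m)\,\delta a,\label{r1}\\
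&\la m\circ\xi,x\ra=\kappa\,\xi(D_pm),\label{r2}\\
&[x,m\circ\xi]=(L_pm)\circ\xi+m\circ(L_p\xi).\label{r3}
\end{align}
\end{lem}

\begin{proof}
Equation (\ref{r1}) is the Leibniz rule for $\nabla$, and (\ref{r2}) follows from $D_p=\nabla_{X_p}+c_p$. The $\Omega^1$-component of $[x,m\circ\xi]$ is $\kappa$ times
\[
L_p(\xi(\nabla m))+\xi(\alpha_pm)=(L_p\xi)(\nabla m)+\xi(\nabla L_pm).
\]
This gives (\ref{r3}).
\end{proof}

Now let $B$ be a Courant $A$-algebroid over $k$ whose underlying module is $M$. For $u\in B$, set $\ad u=(\pi(u),[u,\cdot\,])\in\fa$ and $u^\flat=\la u,\cdot\,\ra\in M^*$. We abbreviate $c_{\ad u}$ to $c_u$, and similarly for $\alpha$, $\mu$ and $\iota$. We have $\ad[u,v]=[\ad u,\ad v]$ and $\ad\partial a=0$. By (A2), (A4) and (A5),
\begin{equation}\label{adau}
\ad(au)=a\ad u+\partial a\otimes u^\flat-u\otimes(\partial a)^\flat.
\end{equation}
We lift the last two terms of (\ref{adau}) to the element
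\[
\lambda(a,u)=\partial a\circ u^\flat-u\circ(\partial a)^\flat+\kappa\,\delta(u(a))\in Q.
\]
Its $\Omega^1$-component is $\kappa\gamma(a,u)$, where
\[
\gamma(a,u)=\la u,\nabla\partial a\ra-\la\partial a,\nabla u\ra+d(u(a)).
\]

Let $W$ be the set of pairs $(u,x)\in B\times Q$ such that the $\fa$-component of $x$ is $\ad u$. We define
\begin{gather*}
[(u,x),(v,y)]=([u,v],[x,y]),\qquad \la(u,x),(v,y)\ra=\la u,v\ra+\la x,y\ra,\\
a*(u,x)=(au,\ ax+\lambda(a,u)),\qquad \partial_Wa=(0,\delta a).
\end{gather*}
By (\ref{adau}), $W$ is closed under $*$. The anchor of $(u,x)$ is $\pi(u)$. We also set
\[
\nu(a)=(\partial a,-\delta a)\in W.
\]

\begin{lem}\label{W}
The space $W$ satisfies the axioms (A3)--(A7) of a $t$-algebroid. The defect of (A2) at $(u,x),(v,y)$ is $\nu(\la u,v\ra)$. The defect of (A1) is the defect in $Q$.
\end{lem}

\begin{proof}
The statements about (A1)--(A3) follow componentwise from Lemma \ref{Q}. Axiom (A4) holds because $\lambda(1,u)=\lambda(a,0)=0$.

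Let $(v,y)\in W$. The operator $L_{\ad v}$ commutes with $\partial$ and with $\flat$. Hence (\ref{r3}) and (A3) give
\[
[y,\lambda(a,u)]=\lambda(v(a),u)+\lambda(a,[v,u]),
\]
which implies (A5). By (\ref{r2}),
\begin{align*}
\la\lambda(a,u),y\ra&=\kappa\big(\la u,[v,\partial a]\ra-\la\partial a,[v,u]\ra+v(u(a))\big)\\
&=2\kappa\,u(v(a))=-t\,u(v(a)),
\end{align*}
which implies (A6). Finally, (\ref{r1}) gives $\lambda(a,bu)=b\lambda(a,u)$ and
\[
\lambda(ab,u)=a\lambda(b,u)+b\lambda(a,u)+2\kappa\big(u(a)\delta b+u(b)\delta a\big).
\]
These two identities imply (A7).
\end{proof}

We identify $W$ with $B\oplus\Omega^1$ by $(u,\omega)\mapsto(u,(\ad u,\omega))$. Let $N$ be the $k$-span of the elements $a*\nu(b)$, for $a,b\in A$.

\begin{lem}\label{N}
The subspace $N$ is stable under $A*(\cdot)$ and under left and right brackets with $W$, and $\la N,W\ra=0$. There is a $k$-linear automorphism $\phi$ of $\Omega^1$ such that
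\[
\phi(a\,db)=a\,db-\kappa\gamma(a,\partial b),\qquad N=\{(i(\omega),-\phi(\omega))\mid\omega\in\Omega^1\}.
\]
In particular, $W=B\oplus N$.
\end{lem}

\begin{proof}
By (A7), the kernel of the anchor of $W$ is an $A$-module under $*$. It contains $\nu(A)$. The element
\[
\lambda(a,\partial b)=\partial a\circ(\partial b)^\flat-\partial b\circ(\partial a)^\flat
\]
is skew in $a$ and $b$, so $\nu(ab)=a*\nu(b)+b*\nu(a)$. Hence there is an $A$-linear map $\Omega^1\to W$ with $a\,db\mapsto a*\nu(b)$, and its image is $N$. Its components are $i$ and a $k$-linear map $-\phi$, with $\phi$ as stated. Since $\phi\equiv1$ modulo the nilpotent element $t$, the map $\phi$ is bijective.

For $w=(u,x)\in W$, we have $[w,\nu(a)]=\nu(u(a))$ and $\la\nu(a),w\ra=u(a)-u(a)=0$. By (A5) and (A6), it follows that $[W,N]\subset N$ and $\la N,W\ra=0$. The defect of (A2) lies in $N$, so also $[N,W]\subset N$.
\end{proof}

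\begin{thm}\label{Phi}
Set $i_t=i\circ\phi^{-1}$. The map $\partial$ and the operations
\begin{equation}\label{formulas}
\begin{aligned}
a*u&=au-\tfrac t2\,i_t\big(\gamma(a,u)\big),\\
[u,v]_t&=[u,v]-\tfrac t2\,i_t\big(\tr(\alpha_uc_v)+\iota_v\mu_u\big),\\
\la u,v\ra_t&=\la u,v\ra-\tfrac t2\tr(c_uc_v)
\end{aligned}
\end{equation}
on $(A,B)$ satisfy the axioms (A2)--(A7) of a $t$-algebroid. The defect of (A1) is $-\frac t2\,i_t(\iota_w\iota_v\iota_u\Theta)$. In particular, if $dH=\frac12\tr(R^2)$, they define a $t$-algebroid.
\end{thm}

\begin{proof}
By Lemma \ref{N}, the operations of $W$ descend to $W/N\cong B$. Modulo $N$, we have $(0,\omega)\equiv(i_t(\omega),0)$ and $\partial_Wa\equiv(\partial a,0)$. So the induced operations are $\partial$ and (\ref{formulas}). The theorem now follows from Lemmas \ref{Q} and \ref{W}.
\end{proof}

We denote this structure by $\Phi_t(B)$. It commutes with every change of the base ring $k$, and $\Phi_0(B)=B$.

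\section{Quantizations associated with Courant algebroids}

From now on, $B$ is a Courant $A$-algebroid over $\C$ that is finitely generated and projective as an $A$-module. Its second Chern character is the class
\[
\ch_2(B)=\big[\tfrac12\tr(R^2)\big]\in H^4(\Omega^\bullet_{A/\C}),
\]
which does not depend on the connection.

\begin{thm}\label{exist}
If $\ch_2(B)=0$, then $P(B)$ has a graded quantization $V$ with $V_{(0)}=A[[\hbar]]$ and $V_{(1)}=B[[\hbar]]$. The operations of $V_{\le1}$ are given by (\ref{formulas}) with $t=\hbar$. In particular, $P(B)$ has a graded quantization if $B$ is free, or if $A$ is local.
\end{thm}

\begin{proof}
Choose $\nabla$ and $H$ with $dH=\frac12\tr(R^2)$. By Theorem \ref{Phi}, the $\Phi_\hbar(B\otimes k_n)$ form a compatible system of $\hbar$-algebroids. Their limit is a quantum deformation of $B$, and Theorem \ref{pbw} applies. A free module has a flat connection, and a finitely generated projective module over a local ring is free.
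\end{proof}

We turn to the classification. Let $\hat A$ be a \emph{formal deformation} of $A$, that is, a topologically free commutative $\C[[\hbar]]$-algebra with $\hat A/\hbar\hat A=A$. For a $\C[[\hbar]]$-module $X$, write $X_n=X/\hbar^{n+1}X$. We call $\hat A$ \emph{admissible} if there are
\begin{itemize}
\item a finitely generated projective $\hat A$-module $M$ with $M/\hbar M=B$, and
\item compatible connections $\nabla$ on the $M_n$ and forms $H\in\Omega^3_{\hat A_n/k_n}$ with $dH=\frac12\tr(R^2)$.
\end{itemize}
If $B$ is free, then every $\hat A$ is admissible. If $\ch_2(B)=0$, then $A[[\hbar]]$ is admissible.

Fix an admissible $\hat A$ and such data. By a \emph{structure} we mean a classical deformation $\cB$ of $B$ whose algebra is $\hat A$ and whose module is $M$. Since $M$ is projective, every classical deformation with algebra $\hat A$ is equivalent to a structure. For a structure $\cB$, Theorem \ref{Phi} gives a quantum deformation
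\[
\Phi(\cB)=\varprojlim\Phi_\hbar(\cB_n).
\]
Congruences and differences of algebroids on $(\hat A,M)$ refer to their four operations. Every correction term in (\ref{formulas}) carries a factor $t$. Hence
\begin{equation}\label{tri}
\cB\equiv\cB'\pmod{\hbar^m}\quad\Longrightarrow\quad
\Phi(\cB)-\cB\equiv\Phi(\cB')-\cB'\pmod{\hbar^{m+1}}.
\end{equation}

\begin{lem}\label{nat}
Let $\psi:\cB\to\cB'$ be an equivalence of structures with $\psi\equiv1\pmod{\hbar^m}$, where $m\ge1$. Then there is an equivalence $\Phi(\psi):\Phi(\cB)\to\Phi(\cB')$ with $\Phi(\psi)\equiv\psi\pmod{\hbar^{m+1}}$.
\end{lem}

\begin{proof}
The logarithm $p=\log\psi$ is $\hbar^m$ times an element of the Atiyah algebra of $M$. We work modulo $\hbar^{n+1}$, and the construction will be compatible as $n$ varies. Let $\theta=[(p,0),\cdot\,]$, a nilpotent operator on $Q$. By Lemma \ref{Q} and (\ref{r3}), the operator $\theta$, together with $L_p$ on $\hat A_n$, $M_n$ and $M_n^*$, is a derivation of the bracket, the pairing, the module structure, $\delta$ and $\circ$. So $e^\theta$ preserves all of these operations, compatibly with $\psi$.

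On $\fa$, the map $e^\theta$ induces conjugation by $\psi$, which takes $\ad u$ to $\ad'(\psi u)$. Therefore $(u,x)\mapsto(\psi u,e^\theta x)$ is an isomorphism $W\to W'$. It takes $\nu(a)$ to $\nu'(\psi a)$, so it descends to $W/N\to W'/N'$. By (\ref{qbr}), the $\Omega^1$-component of $e^\theta(\ad u,0)$ lies in $\kappa\hbar^m\Omega^1$. This gives the congruence.
\end{proof}

\begin{lem}\label{inj}
If $\Phi(\cB)$ and $\Phi(\cB')$ are equivalent, then so are $\cB$ and $\cB'$.
\end{lem}

\begin{proof}
Let $\chi:\Phi(\cB)\to\Phi(\cB')$ be an equivalence with $\chi\equiv1\pmod{\hbar^m}$, where $m\ge1$. Then $\Phi(\cB)\equiv\Phi(\cB')\pmod{\hbar^m}$. By (\ref{tri}) and induction, $\cB\equiv\cB'\pmod{\hbar^m}$.

By (\ref{tri}) again, the two products $*$ agree modulo $\hbar^{m+1}$. Both agree with the module structure of $M$ modulo $\hbar$. Since $\chi$ intertwines them,
\[
\chi(au)\equiv\chi(a)\chi(u)\pmod{\hbar^{m+1}}.
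\]
As $M$ is projective, there is an automorphism $\psi$ of the pair $(\hat A,M)$ that equals $\chi$ on $\hat A$ and is congruent to $\chi$ modulo $\hbar^{m+1}$ on $M$.

Replace $\cB$ by its transport along $\psi$, and replace $\chi$ by $\chi\circ\Phi(\psi)^{-1}$. By Lemma \ref{nat}, the new $\chi$ is congruent to $1$ modulo $\hbar^{m+1}$. We repeat this for $m=1,2,\dots$. The product of the maps $\psi$ converges to an equivalence $\cB\to\cB'$.
\end{proof}

\begin{lem}\label{surj}
Every quantum deformation $\cV$ of $B$ with algebra $\hat A$ is equivalent to $\Phi(\cB)$ for some structure $\cB$.
\end{lem}

\begin{proof}
Identify the underlying $\C[[\hbar]]$-module of $\cV$ with $M$, compatibly with reduction modulo $\hbar$. Let $n\ge1$, and suppose that $\cV_{n-1}=\Phi_\hbar(\cB_{n-1})$ for a Courant algebroid $\cB_{n-1}$ on the module $M_{n-1}$. This holds for $n=1$. We show that, after transporting $\cV$ along a linear automorphism congruent to $1$ modulo $\hbar^n$, we have $\cV_n=\Phi_\hbar(\cB_n)$ for a lift $\cB_n$ of $\cB_{n-1}$. The lemma then follows by passing to the limit.

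We treat $t$ as an independent variable. Set
\[
\Lambda=\C[\hbar,t]/(\hbar,t)^{n+1},\qquad \bar\Lambda=\Lambda/\hbar^n\Lambda.
\]
Let $\epsilon_0,\epsilon_1:\Lambda\to k_n$ be the $k_n$-algebra homomorphisms with $\epsilon_0(t)=0$ and $\epsilon_1(t)=\hbar$. Note that $\hbar^n\Lambda=\C\hbar^n$, that $\epsilon_1$ is injective on this ideal, and that $t\Lambda\cap\hbar^n\Lambda=0$.

By Theorem \ref{Phi}, $\Phi_t(\cB_{n-1}\otimes_{k_{n-1}}\bar\Lambda)$ is a $t$-algebroid over $\bar\Lambda$. Lift its four operations to $\Lambda$-multilinear operations $\mathcal U$ on the free $\Lambda$-modules $\hat A_n\otimes_{k_n}\Lambda$ and $M_n\otimes_{k_n}\Lambda$, keeping the pairing symmetric. Then $\epsilon_1\mathcal U\equiv\cV_n\pmod{\hbar^n}$. After changing $\mathcal U$ by multiples of $\hbar^n$, we may assume that $\epsilon_1\mathcal U=\cV_n$.

The defects of the $t$-algebroid axioms for $\mathcal U$ are multiples of $\hbar^n$, and they are killed by $\epsilon_1$. Hence they vanish. So $\mathcal U$ is a $t$-algebroid, and $\cB_n=\epsilon_0\mathcal U$ is a Courant $\hat A_n$-algebroid that lifts $\cB_{n-1}$.

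Since $M_n$ is projective, the identity of $M_{n-1}$ lifts to an $\hat A_n$-linear map $M_n\to\cB_n$. As a $k_n$-linear endomorphism of $M_n$, this map is congruent to $1$ modulo $\hbar^n$. Transporting $\mathcal U$ and $\cV$ along its inverse (lifted to $M$), we may assume that $\cB_n$ has the module structure of $M_n$. Now $\Phi_t(\cB_n\otimes_{k_n}\Lambda)$ and $\mathcal U$ agree modulo $t$ and modulo $\hbar^n$, so they are equal. Applying $\epsilon_1$ gives $\Phi_\hbar(\cB_n)=\cV_n$.
\end{proof}

\begin{thm}\label{class}
Let $\hat A$ be an admissible formal deformation of $A$. Then $\cB\mapsto V(\Phi(\cB))$ induces a bijection between
\begin{enumerate}
\item the equivalence classes of classical deformations of $B$ whose algebra is equivalent to $\hat A$, and
\item the equivalence classes of graded quantizations of $P(B)$ whose degree-zero algebra is equivalent to $\hat A$.
\end{enumerate}
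Suppose that $B$ is free, or that $A$ is smooth and $\ch_2(B)=0$. Then the equivalence classes of all graded quantizations of $P(B)$ are in bijection with the equivalence classes of all classical deformations of $B$.
\end{thm}

\begin{proof}
By Lemmas \ref{nat}, \ref{inj} and \ref{surj}, $\Phi$ induces a bijection between the classes of classical and of quantum deformations with algebra equivalent to $\hat A$. Now apply Theorem \ref{pbw}. If $B$ is free, then every formal deformation of $A$ is admissible. If $A$ is smooth, then every formal deformation of $A$ is equivalent to $A[[\hbar]]$.
\end{proof}

\section{Examples}

We first illustrate the formulas. We then show that neither hypothesis of Theorem \ref{exist} can be omitted.

\begin{exa}
Let $\mathfrak d$ be a finite-dimensional Lie algebra with a nondegenerate invariant symmetric form and dual bases $\{e_s\}$, $\{e^s\}$. Suppose that $\mathfrak d$ acts on $A$ by derivations and that $\sum e_s(a)e^s(b)=0$ for all $a,b\in A$. Then $B=A\otimes\mathfrak d$ is a Courant algebroid with $\partial a=\sum e_s(a)e^s$ (see \cite{LM}). Take $\nabla=d$ and $H=0$. For $x,y\in\mathfrak d$, (\ref{formulas}) gives
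\[
[x,y]_\hbar=[x,y],\qquad \la x,y\ra_\hbar=\la x,y\ra-\tfrac\hbar2\tr_{\mathfrak d}(\ad x\ad y).
\]
Let $G$ be a simple group, $A=\C[G]$, and $\mathfrak d=\mathfrak g\oplus\mathfrak g$ with opposite forms on the two summands. The two resulting levels add up to minus the Killing form, as they do for chiral differential operators on $G$ (see \cite{AG}).

For a singular example, let $\varpi$ be a nonzero dominant weight of $\mathfrak g$, and let $A=\coprod_{n\in\N}L(n\varpi)$ with the Cartan product. Take $\mathfrak d=\mathfrak g\oplus\C z$, where $z$ acts as the degree operator and $\la z,z\ra=-(\varpi,\varpi)^{-1}$. Here $\operatorname{Spec}A$ is a cone of highest weight vectors, such as the closure of the minimal nilpotent orbit. Theorems \ref{exist} and \ref{class} apply to the whole cone, including its vertex.
\end{exa}

\begin{prop}\label{nonproj}
Let $A=\C[x,y]/(x,y)^2$. There is a finite-dimensional Courant $A$-algebroid $B$ such that $P(B)$ has no graded quantization.
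\end{prop}

\begin{proof}
Let $\mathfrak m=\C x+\C y$, and let $B=\mathfrak{gl}(\mathfrak m)\oplus\partial\mathfrak m$, where $\partial\mathfrak m$ is a copy of $\mathfrak m$. Set $\mathfrak mB=0$ and $\partial1=0$. For $g,h\in\mathfrak{gl}(\mathfrak m)$ and $a,b\in\mathfrak m$, define
\begin{gather*}
[g+\partial a,h+\partial b]=gh-hg+\partial(g(b)),\\
\la g+\partial a,h+\partial b\ra=g(b)+h(a).
\end{gather*}
The Courant axioms are immediate from $\mathfrak m^2=0$ and $\la B,B\ra\subset\mathfrak m$.

Let $u=y\frac{\partial}{\partial x}$ and $v=x\frac{\partial}{\partial x}$ in $\mathfrak{gl}(\mathfrak m)$. Then $xu=0$, $\la u,v\ra=0$, $u(v(x))=y$ and $\la B,v\ra=\C x$. Suppose that $B$ has a quantum deformation, and choose lifts $\tilde x,\tilde u,\tilde v$. Then $\tilde x*\tilde u=\hbar\tilde w$ and $\la\tilde u,\tilde v\ra=\hbar\tilde f$ for some $\tilde w$ and $\tilde f$. Dividing (A6) by $\hbar$ and reducing modulo $\hbar$, we obtain
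\[
\la w,v\ra=xf-y.
\]
This gives $y\in\C x$, a contradiction. So $B$ has no quantum deformation, and $P(B)$ has no graded quantization.
\end{proof}

Recall that $B$ is \emph{exact} if the sequence $0\to\Omega^1\to B\to\Der A\to0$ is exact. The following is the $\hbar$-adic form of the obstruction to chiral differential operators found in \cite{GMS,Br}.

\begin{prop}\label{exact}
Let $A$ be smooth and finitely generated, and let $B$ be exact. Then $P(B)$ has a graded quantization if and only if $\ch_2(B)=0$.
\end{prop}

\begin{proof}
One direction is Theorem \ref{exist}. Conversely, let $\cV$ be the reduction modulo $\hbar^2$ of a quantum deformation. Identify its algebra with $A\otimes k_1$ and its underlying $k_1$-module with $B\otimes k_1$. Form $\Phi_\hbar(B\otimes k_1)$ with any connection and with $H=0$, and consider the operations
\[
\cB=B\otimes k_1+\cV-\Phi_\hbar(B\otimes k_1).
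\]
Over $k_1$, the defects are affine functions of the coefficients of $\hbar$ in the operations. So, by Theorem \ref{Phi}, $\cB$ satisfies the Courant axioms (A2)--(A7), and its defect in (A1) is $-\frac\hbar4\,i(\iota_w\iota_v\iota_u\tr(R^2))$.

The sequence $\Omega^1\to\cB\to\Der$ over $A\otimes k_1$ is a complex of free $k_1$-modules that is short exact modulo $\hbar$. Hence it is short exact. As in \cite{S}, an isotropic splitting and the axioms (A2)--(A7) put the bracket in the form
\[
[X+\omega,Y+\eta]=[X,Y]+L_X\eta-\iota_Yd\omega+\iota_Y\iota_XH'
\]
for some $3$-form $H'$. By Lemma \ref{Q} with $M=0$, whose proof is valid for any $\kappa$, the defect of (A1) is $\iota_Z\iota_Y\iota_XdH'$. Hence $dH'=-\frac\hbar4\tr(R^2)$, and $\ch_2(B)=0$.
\end{proof}

For instance, the smooth affine variety $X=SL_3/GL_2$ is an affine bundle over $\mathbb P^2$. Its tangent bundle is an extension of the pullbacks of the tangent and cotangent bundles of $\mathbb P^2$, so $\ch_2(T_X)\ne0$. Therefore $P(T_X\oplus\Omega^1_X)$ has no graded quantization.

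\begin{rem}
The condition $\ch_2(B)=0$ is not necessary for every individual $B$. If the anchor is zero, then the $t$-algebroid axioms do not involve $t$, so $B[[\hbar]]$ is already a quantum deformation. We do not determine which projective $B$ with $\ch_2(B)\ne0$ can be quantized.
\end{rem}

\end{document}
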